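\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}
\newtheorem{defi}{Definition}
\newtheorem{lema}{Lemma}
\newtheorem{rema}{Remark}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\vspace*{4mm}\begin{center}#1\end{center}\vspace*{1mm}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE Planar $N$-body problems with fewer central configurations than Palmore's lower bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

ABSTRACT. Systems of $N$ positive masses are constructed whose planar central configurations are all nondegenerate and number $(1+O(1/N))\,2^{N-1}(N-2)!$. For large $N$ this is about $N$ times less than the lower bound stated by Palmore in 1975, so a question of Albouy has a negative answer. Palmore's bound on the number of local minima fails for every $N>2\cdot10^5$.

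\head{THE PROBLEM AND MOTIVATIONS}

Let $q_0,\ldots,q_{N-1}\in\Cset$ be the positions of $N$ bodies with positive masses $m_i$ and total mass $M$. Put
$$U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},\qquad I=\frac1M\sum_{i<j}m_im_j|q_i-q_j|^2.$$
The planar central configurations, which generate the relative equilibria, are the critical points of $U$ on $\{I=1\}$. We take them modulo translations and rotations, but not modulo reflections.

\begin{defi} A system of masses is {\rm Morse} if all its planar central configurations are nondegenerate. We then write $\nu$ for their number and $\nu_i$ for the number of those of index $i$.
\end{defi}

In 1975 Palmore \cite{P} stated, without proof, that a Morse system satisfies
$$\nu_i\ \ge\ P_i:=\binom Ni(N-1-i)\,(N-2)!,\qquad 0\le i\le N-2,$$
and hence
$$\nu\ \ge\ P:=\bigl((N-2)\,2^{N-1}+1\bigr)(N-2)!.$$
Albouy \cite{A} asked whether these estimates are correct. There are two questions.

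\begin{ques}\label{q1} Does every Morse system satisfy $\nu_i\ge P_i$ for all $i$? \end{ques}

\begin{ques}\label{q2} Does it at least satisfy $\nu\ge P$? \end{ques}

The values $P=5,34,294$ for $N=3,4,5$ agree with the known counts. Moreover $P$ is the exact number of central configurations when each mass is much smaller than the preceding one, the situation studied by Xia \cite{X} (see Remark \ref{rxia}). The general lower bound proved by McCord \cite{McC} is much smaller, of order $N!\log N$. We know of no earlier counterexample to either question.

A counterexample requires control of {\em all} the central configurations of some system, and a proof that none of them is degenerate. For arbitrary masses even finiteness is a hard problem; the case of five bodies is the subject of the recent preprints \cite{CT,LL,T}.

Our goal is to show that {\em both answers are negative}. The examples consist of a central mass surrounded by small satellites.

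We borrow two ideas from the construction of really perverse solutions by Bang, Chenciner and Sim\'o \cite{BCS}. The first is to hold the configuration fixed and solve for the masses, which enter linearly. When the linear system degenerates, a whole segment of masses is admissible, and it can be followed until one mass vanishes. In \cite{BCS} this removes one body from an example. Here it is the inductive step in a proof of generic nondegeneracy. The second idea is that the self-attraction of a ring of $n$ bodies grows like $\log n$, and so ends up dominating every bounded term.

Other ingredients have earlier sources. The limit problem for small satellites was studied by Hall \cite{H}, Salo and Yoder \cite{SY} and Moeckel \cite{M1}. Renner and Sicardy \cite{RS} wrote it as an antisymmetric linear system for the masses. Small masses and their clusters were analysed by Xia \cite{X} and Moeckel \cite{M2}, and Proposition \ref{pred} and Lemma \ref{ladd} are in the spirit of their work. We give proofs of all the statements about central configurations that we need.

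\head{STATEMENT OF RESULTS}

Let
$$Q_i=\binom{N-1}{i}(N-2)!,\qquad 0\le i\le N-2.$$
Then $\sum Q_i=(2^{N-1}-1)(N-2)!$, and $P_i/Q_i=N(N-1-i)/(N-i)\ge N/2$.

\begin{theo}\label{t1} There are constants $C$ and $C_\alpha$, $0<\alpha<1$, with the following property. For every large $N$ there is a nonempty open set of Morse systems such that
\begin{itemize}
\item[1)] $(2^{N-1}-1)(N-2)!\ \le\ \nu\ \le\ (1+C/N)\,2^{N-1}(N-2)!$,
\item[2)] $Q_i\le\nu_i\le(1+C_\alpha/N)\,Q_i$ for all $i\le\alpha N$.
\end{itemize}
In particular $\nu/P\sim1/N$ as $N\to\infty$.
\end{theo}

\begin{theo}\label{t2} For every $N>2\cdot10^5$ there is a nonempty open set of Morse systems with $\nu_0=(N-2)!$, whereas $P_0=(N-1)!$.
\end{theo}

The numbers $Q_i$ cannot be lowered for generic satellites of a large central mass:

\begin{theo}\label{t3} Let $N\ge3$ and $n=N-1$. For $\mu$ in an open dense subset of $\Rset_+^n$ of full measure, and $\eps>0$ small enough (depending on $\mu$), the system $(1,\eps\mu_1,\ldots,\eps\mu_n)$ is Morse and satisfies $\nu_i\ge Q_i$ for all $i\le N-2$.
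\end{theo}

Along the way we prove that, for $n\ge2\cdot10^5$, a ring of $n$ equal infinitesimal satellites in equilibrium is a regular polygon. Casasayas, Llibre and Nunes \cite{CLN} had proved this for $n>e^{73}$. It is expected for $n\ge9$ (see \cite{ACS}, Problem 14).

The proofs are entirely analytical. The threshold for $N$ in Theorem \ref{t1} is not explicit.

\head{THE EQUATIONS}

Let $\Phi(x)=1/|x|+|x|^2/2$. We have $\sum_{i<j}m_im_j\Phi(q_i-q_j)=U+MI/2$. On each ray of homothetic configurations this function has a single critical point, which is a nondegenerate minimum. Hence its critical points are the central configurations, with the same index and nullity.

Take $m_0=1$, $m_i=\eps\mu_i$ and $x_i=q_i-q_0$ for $1\le i\le n$. After division by $\eps$, we have to study, modulo rotations,
$$F=\sum_i\mu_i\Phi(x_i)+\eps\sum_{i<j}\mu_i\mu_j\Phi(x_i-x_j).$$

\noindent{\bf Rings}

\medskip

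On the unit circle, $\Phi(e^{i\theta}-e^{i\theta'})=1+V(\theta-\theta')$, where
$$V(x)=V_c(x)-\cos x,\qquad V_c(x)=\frac1{2|\sin(x/2)|}.$$
Put $f=V'$. It is odd and $2\pi$-periodic, and on $(0,2\pi)$
$$f(x)=\sin x+h(x),\qquad h(x)=-\frac{\cos(x/2)}{4\sin^2(x/2)}.$$
We shall use two elementary facts. On $(0,2\pi)$, the function $V_c(x)-1/x$ is a power series with nonnegative coefficients. Also, with $r=2|\sin(x/2)|$,
\begin{equation}\label{eV}
V_c''(x)=\frac{2-\sin^2(x/2)}{r^3},\qquad\mbox{hence}\qquad V''(x)\ge r^{-3}-1.
\end{equation}

Let ${\cal S}_p$ be the space of {\em shapes} $\theta=(\theta_1,\ldots,\theta_p)$ of $p$ distinct points of the circle, modulo rotations. It has dimension $p-1$, and one component for each cyclic order. Given masses $\mu\in\Rset_+^p$, let
$$W(\theta)=\sum_{i<j}\mu_i\mu_jV(\theta_i-\theta_j),\qquad
\phi(\vartheta)=\sum_j\mu_jV(\vartheta-\theta_j).$$
We call $\phi$ the {\em test potential}. The shape $\theta$ is critical for $W$ if and only if
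$$(*)\qquad\qquad A(\theta)\mu=0,\qquad A_{ij}=f(\theta_i-\theta_j),\quad A_{ii}=0.$$
The matrix $A$ is antisymmetric. The Hessian of $W$ is the form $\sum\mu_iv_i(Lv)_i$, where
$$(Lv)_i=\sum_{j\ne i}\mu_jf'(\theta_i-\theta_j)(v_i-v_j).$$
It is nondegenerate on ${\cal S}_p$ if and only if $\Delta(\theta,\mu)\neq0$, where $\Delta$ is the determinant of the map induced by $L$ on $\Rset^p/\Rset(1,\ldots,1)$.

\begin{defi} A {\rm ring} is a solution $(\theta,\mu)$ of $(*)$ with $\mu\in\Rset_+^p$. It is {\rm tame} if $\Delta\ne0$ and all the critical points of $\phi$ are nondegenerate.
\end{defi}

For $p=1$ we set $\Delta=1$, and the ring has index $0$.

The test potential tends to $+\infty$ at both ends of each of the $p$ gaps of a ring. So if a tame ring has $a$ local minima of $\phi$, it has $a-p$ local maxima.

\begin{lema}\label{lcoll} Consider a sequence of rings whose masses converge to a vector with at most one zero entry. Then the shapes stay in a compact subset of ${\cal S}_p$.
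\end{lema}

\pf Otherwise, along a subsequence, a maximal group of at least two points collapses. Consider one of its two extreme points. The forces exerted on it by the rest of the group all have the same sign, and the other forces are bounded. Hence the masses of all the other members tend to $0$. Using both extreme points, we find at least two masses tending to $0$. \fin

By the lemma and the implicit function theorem, if all the rings with masses $\mu$ are tame, then they are finite in number. They are also in bijection with the rings of any nearby masses, and the bijection preserves tameness, the index and the number $a$.

\medskip

\noindent{\bf Necklaces}

\medskip

Several satellites may tend to the same point of the circle as $\eps\to0$. The following definition takes care of this.

\begin{defi} A {\rm necklace} for $\mu\in\Rset_+^n$ consists of a partition of $\{1,\ldots,n\}$ into $p$ clusters, a total order on each cluster, and a ring whose $p$ masses are the total masses of the clusters. Its {\rm index} is $n-p$ plus the index of the ring. The vector $\mu$ is {\rm tame} if the rings of all its necklaces are tame.
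\end{defi}

\begin{prop}\label{pred} Let $\mu$ be tame. For $\eps$ small and $\mu'$ near $\mu$, the system $(1,\eps\mu')$ is Morse. Its central configurations are in bijection with the necklaces of $\mu$, and the bijection preserves the index.
\end{prop}

\pf Write $\eps=\sigma^3$ and $x_i=\rho_ie^{i\theta_i}$.

\smallskip

\noindent{\em Continuation.} Given a partition, use for $i$ in the cluster $S$ the coordinates
$$\rho_i=1+\sigma u_i,\qquad\theta_i=\Theta_S+\sigma v_i,\qquad\sum_{i\in S}\mu_iv_i=0.$$
Then
$$F=\mbox{const}+\sigma^2H(u,v,\sigma)+\sigma^3G(u,v,\Theta,\sigma),$$
where $G$ collects the interactions between different clusters. Both $H$ and $G$ are smooth up to $\sigma=0$, away from collisions. At $\sigma=0$ we have $G=W(\Theta)+\mbox{const}$ and
$$H=\frac32\sum_i\mu_iu_i^2+\sum_S\sum_{i<j\in S}\frac{\mu_i\mu_j}{\sqrt{(u_i-u_j)^2+(v_i-v_j)^2}}.$$

For this limit function $v\cdot\partial_vH<0$ unless $v=0$, so its critical points have $v=0$. For each ordering of the $u_i$ inside the clusters, $H(u,0,0)$ is proper and has positive definite Hessian, so it has exactly one critical point. At that point the mixed derivatives in $u,v$ vanish and the Hessian in $v$ is negative definite. The index is therefore $n-p$.

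It follows that the equations $\partial_{u,v}(H+\sigma G)=0$, $\partial_\Theta G=0$ have, at $\sigma=0$, exactly one solution for each necklace, and that this solution is nondegenerate. It continues uniquely to small $\sigma$ and nearby masses. The Hessian of $F$ there is
$$\begin{pmatrix}\sigma^2(H''+o(1))&O(\sigma^3)\\ O(\sigma^3)&\sigma^3(W''+o(1))\end{pmatrix}.$$
It is nondegenerate, and its index is that of the necklace.

\smallskip

\noindent{\em There are no other solutions.} Take a sequence of critical points with $\eps\to0$ and $\mu'\to\mu$. We drop the primes and pass to subsequences freely. It suffices to show that, for a suitable partition, $(u,v,\Theta)$ converges to a point without collisions. With $r_{ij}=|x_i-x_j|$ and $\nabla\Phi(x)=(1-|x|^{-3})x$, the equations are
\begin{equation}\label{ecc}
\nabla\Phi(x_i)+\eps\sum_{j\ne i}\mu_j\nabla\Phi(x_i-x_j)=0.
\end{equation}

Suppose that $R=\max|x_i|\to\infty$. Add the equations, with weights $\mu_i$, over the satellites which stay at bounded distance from the farthest one. Their mutual forces cancel, and we get $R=O(1+\eps R)$, which is absurd. So the $x_i$ converge.

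Suppose that the set $S$ of satellites tending to $0$ is not empty. Take the scalar product of (\ref{ecc}) with $\mu_ix_i$ and add over $S$:
$$\sum_{i\in S}\mu_i\bigl(|x_i|^2-|x_i|^{-1}\bigr)+\eps\sum_{i<j\in S}\mu_i\mu_j\bigl(r_{ij}^2-r_{ij}^{-1}\bigr)=o(1).$$
The left side tends to $-\infty$, so this is also absurd.

Next suppose that $r=\min r_{ij}\to0$. Let $S$ consist of the satellites at distance $O(r)$ from a closest pair, and let $x_S$ be their center of mass. Take the scalar product of (\ref{ecc}) with $\mu_i(x_i-x_S)$ and add over $S$. The central terms give $O(r^2)$. The satellites outside $S$ give $o(\eps/r)$. The mutual terms give at most $-c\,\eps/r$, with $c>0$. Hence $r\ge c'\sigma$ with $c'>0$. Now (\ref{ecc}) yields $\nabla\Phi(x_i)=O(\sigma)$, that is, $\rho_i=1+O(\sigma)$.

Finally, group into clusters the satellites which have the same limit. Let $S$ be a cluster, $w\to0$ its angular width, and $\theta_{ij}=\theta_i-\theta_j$. The angular equations are
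$$\sum_{j\neq i}\mu_j\rho_i\rho_j(r_{ij}^{-3}-1)\sin\theta_{ij}=0.$$
Multiply by $\mu_i\theta_{ii_0}$, for a fixed $i_0\in S$, and add over $S$:
$$\sum_{i<j\in S}\mu_i\mu_j\rho_i\rho_j(r_{ij}^{-3}-1)\,\theta_{ij}\sin\theta_{ij}=O(w).$$
All the terms are nonnegative, and the pair which realizes the width gives $w=O((w+\sigma)^3)$. So $w=O(\sigma^3)$. Thus $u$ is bounded and $v\to0$, while the bound $r_{ij}\ge c'\sigma$ excludes collisions in the limit. \fin

\head{SOME PROPERTIES OF PERVERSE RINGS}

By analogy with \cite{BCS}, call a ring {\em perverse} if $\dim\ker A(\theta)\ge2$. Its shape is then in equilibrium for masses which are not proportional to $\mu$. At such a ring one cannot count on Sard's theorem to give generic nondegeneracy. These rings cannot be ignored, since every ring with $p$ even is perverse, $A$ being antisymmetric. We shall use their additional masses to lower $p$.

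\begin{prop}\label{pgen} The masses of the non-tame rings of $p$ bodies form a semialgebraic subset of $\Rset_+^p$ of dimension less than $p$. Consequently the tame vectors contain an open dense subset of $\Rset_+^n$ of full measure.
\end{prop}

All the sets below are semialgebraic in the variables $e^{i\theta_j}$ and $\mu_j$. We use the standard relation between the dimensions of a semialgebraic set, of its image and of the fibers \cite{BCR}. The induction needs one fact about non-perverse rings.

\begin{lema}\label{lodd} Let $p$ be odd. Outside a semialgebraic subset of ${\cal S}_p$ of dimension at most $p-2$ (empty if $p=1$), every ring is tame.
\end{lema}

\noindent{\bf Proof of the Lemma.} Up to relabelling, it is enough to consider the component $\theta_1<\cdots<\theta_p<\theta_1+2\pi$, and the critical points of $\phi$ in its last gap. Let $f_+$ be the meromorphic, $4\pi$-periodic extension of $f|_{(0,2\pi)}$. In this proof the masses may have either sign. We claim that some shape has the following three properties.
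\begin{itemize}
\item[(i)] $\ker A$ is a line, spanned by a vector $\mu(\theta)$ with $\mu_1=1$.
\item[(ii)] The map $\theta\mapsto(\mu_2,\ldots,\mu_p)$ has nonzero Jacobian.
\item[(iii)] The function $g(\vartheta)=\sum\mu_jf_+(\vartheta-\theta_j)$ has $4p+4$ simple zeros in $\Cset/4\pi\mathbb Z$, distinct from the points $\theta_j$ and $\theta_j+2\pi$.
\end{itemize}

The claim implies the lemma. With $z=e^{i\vartheta/2}$ and $z_j=e^{i\theta_j/2}$, the function $g$ is a polynomial in $z$ of degree at most $4p+4$, divided by $z^2\prod(z^2-z_j^2)^2$. So a minor of $A$, a Jacobian and a discriminant, all rational in the $z_j$, are not identically zero. Where none of them vanishes, $\phi'=g$ has only simple zeros in the last gap. Moreover, differentiating $(*)$ along a vector $v$ gives $A\dot\mu+Lv=0$. If $Lv=0$, then $\dot\mu=0$ by (i), and $v$ is a rotation by (ii). Thus the ring is tame.

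We prove the claim by induction. For $p=1$,
$$g=\frac{\cos(x/2)\,\bigl(8\sin^3(x/2)-1\bigr)}{4\sin^2(x/2)},\qquad x=\vartheta-\theta_1,$$
has $8$ simple zeros.

Assume the claim for $p$. At a simple zero of $g$ the function $g'^2/g^3$ has a pole, so it is not constant. Hence we can choose $t$ in the last gap where $g(t)$, $g(t+2\pi)$ and $(g'^2/g^3)'(t)$ are all nonzero. Add the two points $t$ and $t+d$, with $d>0$ small. The two new equations give
$$\mu_{p+1}=-\frac{g(t+d)}{f(d)},\qquad\mu_{p+2}=\frac{g(t)}{f(d)},\qquad\frac1{f(d)}=-d^2+O(d^4),$$
where $g$ is formed with the current values of $\mu_1,\ldots,\mu_p$. Substitute these into the first $p$ equations. The resulting matrix is antisymmetric, of odd size, analytic in $d$, and equal to the old matrix at $d=0$. This gives (i), with masses analytic in $d$ up to $d=0$.

Put
$$X=\mu_{p+1}=d^2\bigl(g(t)+O(d)\bigr),\qquad Y=\mu_{p+1}+\mu_{p+2}=d^3\bigl(g'(t)+O(d)\bigr).$$
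The functions $\mu_2,\ldots,\mu_p$, $Y^2/X^3$ and $|X|^{1/2}$ of the variables $(\theta,t,d)$ extend analytically from $d>0$ to $d=0$. Their Jacobian there is block triangular and invertible. This gives (ii).

Let $\tilde g$ be the new function in (iii). The $4p+4$ zeros of $g$ persist as simple zeros of $\tilde g$. Let $R(y)=(y-1)^{-2}-y^{-2}$. As $d\to0$,
$$\tilde g(t+dy)\to g(t)\bigl(1+R(y)\bigr),\qquad \tilde g(t+2\pi+dy)\to g(t+2\pi)-g(t)R(y).$$
The rational function $R$ has degree $4$, and its critical values are $0$, $\infty$ and $\pm3\sqrt3\,i$. So it takes each nonzero real value at four distinct finite points. By Hurwitz's theorem $\tilde g$ has $8$ more simple zeros, which gives (iii). \fin

\noindent{\bf Proof of Proposition \ref{pgen}.} Let ${\cal R}_p$ be the set of rings and ${\cal B}_p$ the set of non-tame rings. We prove by induction on $p$ that
$$\dim{\cal R}_p\le p,\qquad\dim{\cal B}_p\le p-1.$$
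Let $T_\kappa\subset{\cal S}_p$ be the set of shapes of rings with $\dim\ker A=\kappa$. We bound separately the parts of ${\cal R}_p$ and ${\cal B}_p$ lying over each $T_\kappa$.

If $\kappa=1$, then $p$ is odd and the shape determines the masses up to a factor. The first bound is clear, and the second follows from Lemma \ref{lodd}. This includes the case $p=1$.

Let $\kappa\ge2$ and $\theta\in T_\kappa$. The cone $\{\mu\ge0,\ A\mu=0\}$ has dimension $\kappa$. Move the masses inside it to a vector $\mu^*$ on an extreme ray. At least $\kappa-1$ entries of $\mu^*$ vanish, so its support $S$ has $q\le p-\kappa+1<p$ elements. The pair $(\theta_S,\mu^*_S)$ is a ring. The remaining $\theta_i$ are critical points of its test potential $\phi_S$, and these are finite in number. So the map $(\theta,\mu^*)\mapsto(\theta_S,\mu^*_S)\in{\cal R}_q$ has finite fibers. Since $\mu^*$ can be rescaled, the induction hypothesis gives
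$$\dim T_\kappa+1\le p-\kappa+1.$$
Hence the part of ${\cal R}_p$ over $T_\kappa$ has dimension at most $p$.

Let $T'_\kappa\subset T_\kappa$ be the set of shapes for which the non-tame masses contain an open subset of $K=\ker A(\theta)$. The part of ${\cal B}_p$ over $T_\kappa\setminus T'_\kappa$ has dimension at most $p-1$. We show that if $\theta\in T'_\kappa$, then $(\theta_S,\mu^*_S)$ is not tame. There are two cases.

\smallskip

\noindent 1) The polynomial $\Delta(\theta,\cdot)$ vanishes identically on $K$. At $\mu^*$ the matrix $L$ is block triangular, and
$$0=\Delta(\theta,\mu^*)=\Delta(\theta_S,\mu_S^*)\prod_{i\notin S}\phi_S''(\theta_i).$$
So $(\theta_S,\mu^*_S)$ is not tame.

\smallskip

\noindent 2) For $\mu$ in an open subset of $K$, the function $\phi'_\mu$ has a multiple zero. This function is linear in $\mu$. Let $Z$ be the finite set of zeros common to all the $\phi_\mu'$, $\mu\in K$. The set $\{(\vartheta,\mu):\vartheta\notin Z,\ \phi'_\mu(\vartheta)=0\}$ is a manifold of dimension $\kappa$, and the multiple zeros are the critical points of its projection to $K$. By Sard's theorem they occur only for a null set of $\mu$. Hence, for some $\vartheta\in Z$, the linear form $\phi''_\mu(\vartheta)$ vanishes on a subset of $K$ of positive measure, and so on all of $K$. Then $\vartheta$ is a degenerate critical point of $\phi_S$.

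\smallskip

The same finite-to-one map, now with values in ${\cal B}_q$, gives $\dim T'_\kappa+1\le p-\kappa$. So the part of ${\cal B}_p$ over $T_\kappa'$ also has dimension at most $p-1$, and the induction is complete.

The last assertion follows because, for each of the finitely many partitions, the masses of the clusters are given by a surjective linear map. \fin

\noindent{\bf Proof of Theorem \ref{t3}.} Let $\mu$ be tame. The number of ways to arrange the satellites in $p$ ordered clusters, and the clusters in a cyclic order, is
$$\frac{n!}{p}\binom{n-1}{p-1}=(n-1)!\binom np=Q_{n-p}.$$
The function $W$ is proper and bounded below on each component of ${\cal S}_p$, so it has a minimum there. Each arrangement therefore gives a necklace of index $n-p$. Now apply Propositions \ref{pred} and \ref{pgen}. \fin

\head{STUDY OF THE RINGS WITH MANY BODIES}

We consider two subcases.

\medskip

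\noindent{\bf 1) Equal masses}

\begin{prop}\label{peq} For $n\ge2\cdot10^5$, the only rings of $n$ equal masses are the $(n-1)!$ labelled regular polygons. They are nondegenerate minima of $W$.
\end{prop}

\pf Take unit masses. Number the points in increasing order, with $\theta_{j+n}=\theta_j+2\pi$. Put $x_k=2\pi k/n$ and $\xi_j=\theta_j-x_j$, and rotate so that $\sum_{j=1}^n\xi_j=0$. Let
$$d_{jk}=\xi_{j+k}-\xi_j,\qquad D_k=\sum_{j=1}^n|d_{jk}|,\qquad\bar D=\frac1n\sum_{k=0}^{n-1}D_k,\qquad E=\sum_{j=1}^ne^{i\theta_j}.$$
We have $\sum_jd_{jk}=0$, $D_{-k}=D_k=D_{k+n}$, $D_{k+l}\le D_k+D_l$ and $\sum_j|\xi_j|\le\bar D$.

Multiplying the equations $(*)$ by $\xi_j$ and adding, we get $\sum_j\sum_{k=1}^{n-1}f(x_k+d_{jk})\,d_{jk}=0$. Separating $h$ from the sine, this reads
\begin{equation}\label{eJ}
J:=\sum_{j,k}\bigl(h(x_k+d_{jk})-h(x_k)\bigr)d_{jk}=2\sum_j\xi_j\,{\rm Im}(Ee^{-i\theta_j})\le2|E|\bar D.
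\end{equation}
Since $V_c(x)-1/x$ is convex, for $x,y\in(0,2\pi)$ we have
$$\bigl(h(y)-h(x)\bigr)(y-x)\ge\frac{(y-x)^2(y+x)}{x^2y^2}.$$
In particular all the terms of $J$ are nonnegative. If $E=0$, they all vanish and the polygon is regular. Assume that $E\ne0$, so that $D_1>0$.

Let $K=2000$ and $\Sigma=\sum_{k=1}^KD_k/k^2>0$. We have $y^2/(y+x)\le y/2+(y-x)_+/2$. For $x=x_k$ and $y=x_k+d_{jk}$, the sum of the right side over $j$ is $\pi k+D_k/4$. The indices $k$ and $n-k$ contribute equally to $J$, so the Cauchy--Schwarz inequality gives
$$J\ge2\sum_{k=1}^K\frac{D_k^2}{x_k^2\,(\pi k+D_k/4)}.$$

The identity $E(1-e^{ix_k})=\sum_j\bigl(e^{i\theta_{j+k}}-e^{i(\theta_j+x_k)}\bigr)$ shows that
$$D_k\ge2|E|\sin(x_k/2)\ge w\,x_k|E|\quad\mbox{for }k\le K,\qquad w=0.9998.$$
As $|E|\le n$, it follows that $D_k/(\pi k+D_k/4)\ge2wx_k|E|/(3\pi k)$. Therefore $J\ge2wn|E|\Sigma/(3\pi^2)$, and (\ref{eJ}) gives
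\begin{equation}\label{elow}
\bar D\ge\frac{wn}{3\pi^2}\,\Sigma.
\end{equation}

On the other hand, $D_l\le(|l|/k)D_k+D_r$, where $r$ is the remainder of $|l|$ modulo $k$. Average this over representatives $|l|\le n/2$ of the classes modulo $n$. The mean of $|l|$ is at most $n/4$, and each $r$ occurs at most $n/k+2\le2n/k$ times. Hence
$$\bar D\le\frac n{4k}D_k+\frac2k\sum_{r<k}D_r.$$
Divide by $k$ and add over $k\le K$. Using $\sum_{k>r}k^{-2}\le1/r\le K/r^2$, we obtain
$$\bar D\sum_{k=1}^K\frac1k\le\Bigl(\frac n4+2K\Bigr)\Sigma.$$
With (\ref{elow}) this gives
$$\sum_{k=1}^{2000}\frac1k\le\frac{3\pi^2}{4w}\Bigl(1+\frac{8K}n\Bigr)<8.$$
But the left side exceeds $\log2000+0.577>8.17$. This contradiction proves uniqueness.

At the regular polygon, the eigenvalues of $L$ are $\sum_{k=1}^{n-1}V''(x_k)(1-\cos\ell x_k)$, for $\ell$ modulo $n$. The term $\cos x$ of $V''$ contributes $-n/2$ if $\ell=\pm1$, and nothing otherwise. So the eigenvalues with $\ell\ne0,\pm1$ are positive. By (\ref{eV}), those with $\ell=\pm1$ are at least $n(\delta_n+1/2)$, where
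$$\delta_n=\frac1{4n}\sum_{k=1}^{n-1}\frac1{\sin(\pi k/n)}-1\ \ge\ \frac1{2\pi}\sum_{k<n/2}\frac1k-1>0$$
is the constant of \cite{BCS}. \fin

\noindent{\bf Proof of Theorem \ref{t2}.} Let $n=N-1\ge2\cdot10^5$. By Proposition \ref{peq} and Lemma \ref{lcoll}, any $\mu$ close to $(1,\ldots,1)$ has exactly $(n-1)!$ rings of $n$ bodies, all of index $0$. By Proposition \ref{pgen} we can choose such a $\mu$ which is tame. A necklace with $p<n$ has positive index. So Proposition \ref{pred} gives $\nu_0=(n-1)!=(N-2)!$. \fin

\noindent{\bf 2) Unequal masses}

\medskip

Clusters produce rings with unequal masses. We do not need to count these rings, but only the local maxima of their test potentials.

\begin{prop}\label{pmax} Consider a ring of total mass $m=\sum\mu_j$.
\begin{itemize}
\item[a)] If the ring is tame and all $\mu_j\ge1$, then $\phi$ has at most $2\pi m^{1/3}$ local maxima.
\item[b)] There is an absolute constant $\eta>0$ such that, if all $\mu_j\le\eta m$, then $\phi''>0$ everywhere.
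\end{itemize}
\end{prop}

\pf Let $\vartheta$ be a point where $\phi''\le0$, and let $r_j=|e^{i\vartheta}-e^{i\theta_j}|$. By (\ref{eV}),
\begin{equation}\label{er}
\sum_j\mu_jr_j^{-3}\le m.
\end{equation}

\noindent a) By (\ref{er}), a gap which contains a local maximum has length at least $2m^{-1/3}$. So there are at most $\pi m^{1/3}$ such gaps. It remains to show that each of them contains at most two maxima.

The function $\psi=\phi''$ satisfies
$$\psi''+\psi=\sum_j\mu_j\bigl(V_c''''+V_c''\bigr)(\vartheta-\theta_j)>0.$$
Between two maxima in the same gap there is an interval $(b,b+l)$ on which $\psi>0$, with $\psi=0$ at both ends. Let $s(\vartheta)=\sin(\pi(\vartheta-b)/l)$. Then
$$0<\int_b^{b+l}(\psi''+\psi)s=\Bigl(1-\frac{\pi^2}{l^2}\Bigr)\int_b^{b+l}\psi s,$$
so $l>\pi$. A gap has no room for two such intervals.

\smallskip

\noindent b) Suppose that $\phi''(\vartheta)\le0$. Normalize so that $m=1$, $\vartheta=0$ and $0<\theta_1<\cdots<\theta_p<2\pi$. Put $x_{ij}=\theta_j-\theta_i$. The equation $\sum\theta_j\,\partial W/\partial\theta_j=0$ reads
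$$\sum_{i<j}\mu_i\mu_j\,x_{ij}f(x_{ij})=0.$$
There is a constant $c_0$ such that $xf(x)\le-1/x+c_0(2\pi-x)^{-2}$ on $(0,2\pi)$. Also $2\pi-x_{ij}>\theta_i\ge r_i$. By (\ref{er}) and H\"older's inequality,
$$\sum_{i<j}\frac{\mu_i\mu_j}{x_{ij}}\le c_0\sum_i\mu_ir_i^{-2}\le c_0.$$

Now cut $[0,2\pi)$ into $2^\ell$ equal intervals. Let $w_\ell$ be the sum of $\mu_i\mu_j$ over the pairs $i<j$ lying in the same interval. By the Cauchy--Schwarz inequality, $w_\ell\ge(2^{-\ell}-\eta)/2$. For a given pair, the sum of $2^\ell$ over the levels $\ell\ge0$ at which it is counted is at most $4\pi/x_{ij}$. Hence
$$\sum_{i<j}\frac{\mu_i\mu_j}{x_{ij}}\ge\frac1{4\pi}\sum_{\ell\ge0}2^\ell w_\ell\ge\frac1{16\pi}\log_2\frac1{2\eta}.$$
This exceeds $c_0$ if $\eta$ is small enough. \fin

\head{THE CASE OF MANY SMALLER SATELLITES}

We now fix a large group of nearly equal satellites, and add much smaller ones, one at a time. Say that a necklace has {\em type} $(i,a)$ if its index is $i$ and its test potential has $a$ local minima.

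\begin{lema}\label{lbase} For $k$ large enough there is a tame vector in $\Rset_+^k$ with exactly $(k-1)!$ necklaces of type $(0,k)$, all its other necklaces having $a\le k-1$.
\end{lema}

\pf Let $b=2\pi(2k)^{1/3}$. Take $k\ge2\cdot10^5$ so large that $2(b+1)\le\eta k$. As in the proof of Theorem \ref{t2}, choose a tame $\mu\in(1,2)^k$ near $(1,\ldots,1)$ which has exactly $(k-1)!$ necklaces with $p=k$, all of index $0$.

If a necklace has $p<k-b$ clusters, Proposition \ref{pmax}\,a) gives $a\le p+b<k$. If $p\ge k-b$, each cluster has at most $b+1$ members, so its mass is at most $2(b+1)\le\eta k$. Then Proposition \ref{pmax}\,b) gives $a=p$. \fin

\begin{lema}\label{ladd} Let $\mu\in\Rset_+^k$ be tame. For $\tau>0$ small enough, $(\mu,\tau)$ is tame and its necklaces are obtained as follows. Each necklace of $\mu$ of type $(i,a)$ gives $a$ necklaces of type $(i,a+1)$ and $k+a$ necklaces of type $(i+1,a)$.
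\end{lema}

\pf Suppose first that the new satellite joins one of the $p$ clusters of a partition of the old ones. There are $k+p$ places for it in the ordered clusters. The masses of the ring change only slightly, so the tame rings persist, and $(i,a)$ becomes $(i+1,a)$.

Suppose now that it forms a cluster by itself. By Lemma \ref{lcoll}, as $\tau\to0$ the rings accumulate only at pairs made of an old ring and a critical point $\vartheta$ of its test potential $\phi$. Drop the first equation of $(*)$, which follows from the others since $A$ is antisymmetric. At $\tau=0$ the remaining system has a block triangular, invertible Jacobian on ${\cal S}_{p+1}$. So each such pair continues to exactly one ring. Its Hessian is
$$\begin{pmatrix}W''+O(\tau)&O(\tau)\\ O(\tau)&\tau\phi''(\vartheta)+o(\tau)\end{pmatrix}.$$
It is nondegenerate. The index is unchanged if $\vartheta$ is a minimum, and increases by $1$ if $\vartheta$ is a maximum.

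The new test potential is $\tilde\phi+\tau V(\cdot-\tilde\vartheta)$, where $\tilde\vartheta$ is the position of the new satellite, $\tilde\phi$ is close to $\phi$, and $\tilde\phi'(\tilde\vartheta)=0$. Outside a small fixed neighborhood of $\vartheta$, its critical points continue those of $\phi$. Inside, we use that $V''(x)>0$ and $xV'(x)<0$ for small $x\ne0$.

If $\vartheta$ is a minimum, the new potential has positive second derivative in this neighborhood, and exactly one minimum on each side of $\tilde\vartheta$. If $\vartheta$ is a maximum, the two terms of its derivative have the same sign, and there is no critical point in the neighborhood.

So the new rings are tame. The $a$ minima give type $(i,a+1)$, and the $a-p$ maxima give type $(i+1,a)$. In all there are $(k+p)+(a-p)=k+a$ necklaces of type $(i+1,a)$. \fin

Apply Lemma \ref{ladd} $l$ times, starting from a necklace of type $(i_0,a)$ with $k$ satellites. Let $T(l,s)$ be the number of its descendants of type $(i_0+l-s,\,a+s)$. Then $T(0,0)=1$ and
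$$T(l+1,s)=(a+s-1)\,T(l,s-1)+(k+l+a+s)\,T(l,s).$$
One checks by induction that
\begin{equation}\label{eT}
T(l,s)=\binom ls\,\frac{(k+a+l-1)!}{(k+a+s-1)!}\,\frac{(a+s-1)!}{(a-1)!}.
\end{equation}

\begin{rema}\label{rxia} {\rm A single satellite has one necklace, of type $(0,2)$; the two minima are the equilateral Lagrange points. With $k=1$, $a=2$, $l=N-2$ and $s=l-i$, formula (\ref{eT}) gives exactly $P_i$. Thus Palmore's numbers correspond to $a=k+1$. A large ring has $a=k$, and we shall see that this one missing minimum divides the count by about $N$.}
\end{rema}

\noindent{\bf Proof of Theorem \ref{t1}.} Fix $k$ and the vector of Lemma \ref{lbase} once and for all. The constants below depend only on them. For $n=N-1>k$, apply Lemma \ref{ladd} $l=n-k$ times. This gives a tame vector in $\Rset_+^n$. By Proposition \ref{pred}, there is a nonempty open set of Morse systems for which $\nu_i$ is its number of necklaces of index $i$. The lower bounds follow as in the proof of Theorem \ref{t3}.

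Since $a\ge1$, we have $(a+s-1)!/(k+a+s-1)!\le s!/(k+s)!$. By (\ref{eT}), the number of descendants of index $i$ of an initial necklace of type $(i_0,a)$ is at most
$$\frac{(n+a-1)!\,(n-k)!}{(a-1)!\;n!}\binom n{i-i_0}
=\bigl(1+O(1/n)\bigr)\frac{n^{a-k}}{(a-1)!}\,(n-1)!\binom n{i-i_0}.$$

The $(k-1)!$ initial necklaces of type $(0,k)$ therefore contribute at most
$$\bigl(1+O(1/n)\bigr)(n-1)!\binom ni.$$
The other initial necklaces are finite in number, and they have $a\le k-1$ and $i_0\le k$. Hence there is a constant $C'$ such that, for all $i$,
$$\nu_i\le(n-1)!\left[\binom ni+\frac{C'}n\sum_{j=0}^k\binom n{i-j}\right].$$
Adding over $i$ gives 1). If $i\le\alpha N$ and $j\le k$, then $\binom n{i-j}\le(1-\alpha)^{-k}\binom ni$, which gives 2). \fin

\head{OTHER SYSTEMS OF MASSES}

Two points are left open.

The first is the least $N$ for which Palmore's estimates fail. The computations of \cite{SY} indicate that nine equal satellites already admit no ring other than the regular polygon, which is a nondegenerate minimum by \cite{M1}. If this uniqueness were proved, the proof of Theorem \ref{t2} would apply without change to $N=10$.

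The second is what should replace these estimates. Theorems \ref{t1} and \ref{t3} determine asymptotically the least number of central configurations for generic satellites of a sufficiently large central mass. We do not know whether the inequalities $\nu_i\ge Q_i$ hold for all Morse systems.

\begin{thebibliography}{BCS}

\bibitem[A]{A} A. Albouy, Are Palmore's ``ignored estimates'' on the number of planar central configurations correct?, {\it Qual. Theory Dyn. Syst.} 14 (2015); arXiv:1501.00694.

\bibitem[ACS]{ACS} A. Albouy, H. E. Cabral, A. A. Santos, Some problems on the classical $n$-body problem, {\it Celest. Mech. Dyn. Astron.} 113 (2012), 369--375.

\bibitem[BCS]{BCS} D. Bang, A. Chenciner, C. Sim\'o, Really perverse periodic solutions of the planar $N$-body problem, arXiv:2503.08374.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

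\bibitem[CLN]{CLN} J. Casasayas, J. Llibre, A. Nunes, Central configurations of the planar $1+N$-body problem, {\it Celest. Mech. Dyn. Astron.} 60 (1994), 273--288.

\bibitem[CT]{CT} Z. Chen, Z. Tong, Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem, arXiv:2610.16107.

\bibitem[H]{H} G. R. Hall, Central configurations in the planar $1+n$ body problem, preprint, Boston University, 1987.

\bibitem[LL]{LL} K. Liu, Y. Liu, Finiteness of planar central configurations of five bodies with positive masses, arXiv:2610.28168.

\bibitem[McC]{McC} C. K. McCord, Planar central configuration estimates in the $n$-body problem, {\it Ergodic Theory Dynam. Systems} 16 (1996), 1059--1070.

\bibitem[M1]{M1} R. Moeckel, Linear stability of relative equilibria with a dominant mass, {\it J. Dynam. Differential Equations} 6 (1994), 37--51.

\bibitem[M2]{M2} R. Moeckel, Relative equilibria with clusters of small masses, {\it J. Dynam. Differential Equations} 9 (1997), 507--533.

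\bibitem[P]{P} J. I. Palmore, Classifying relative equilibria. II, {\it Bull. Amer. Math. Soc.} 81 (1975), 489--491.

\bibitem[RS]{RS} S. Renner, B. Sicardy, Stationary configurations for co-orbital satellites with small arbitrary masses, {\it Celest. Mech. Dyn. Astron.} 88 (2004), 397--414.

\bibitem[SY]{SY} H. Salo, C. F. Yoder, The dynamics of coorbital satellite systems, {\it Astron. Astrophys.} 205 (1988), 309--327.

\bibitem[T]{T} T. S. Tomar, Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean, arXiv:2610.13100.

\bibitem[X]{X} Z. Xia, Central configurations with many small masses, {\it J. Differential Equations} 91 (1991), 168--179.

\end{thebibliography}

\end{document}
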